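# Global dynamics of canard explosions in delayed equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fate of every solution during a supercritical canard explosion in a delay differential equation with one slow variable. Under the stability hypothesis of Krupa and Touboul, there is at most one periodic orbit near the singular cycles, and it attracts all nearby solutions that do not tend to the equilibrium. Without that hypothesis, the same holds outside an exponentially short parameter interval. For the van der Pol system with self-coupling of gain $J$ and delay $\tau$, we prove the connections conjectured for $J\tau<1$. We then find a threshold $\tau_*(J)<1/J$ below which the classical picture holds on the whole phase space, and above which it fails.

## Introduction

Models of neurons and of machining often combine widely separated timescales with delayed feedback. In planar slow-fast systems, oscillations commonly set in through a canard explosion: a small cycle grows into a relaxation oscillation while a parameter varies by an exponentially small amount [4, 8, 11]. In the plane, Poincaré–Bendixson theory also tells us what the other solutions do. A delay makes the phase space infinite dimensional, and this information is lost. Our purpose is to recover it.

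Campbell, Stone and Erneux [5] treated small delays by reduction to the plane. Krupa and Touboul [12] allowed any fixed delay. Their Theorem 2 constructs a family of stable, locally unique canard cycles, under geometric hypotheses (H1)–(H3) and a stability hypothesis (H4). For the delayed van der Pol system they proved (H3) when $J\tau<1/2$, conjectured it when $J\tau<1$, and tested (H4) numerically for $J=2$. Their companion paper [13] studies the Hopf bifurcation and larger delays. Later work includes a local theory of canards in Banach spaces [2], high-order expansions for a gain of order $\varepsilon$ [18], and explosions in reaction networks that reduce to the plane [3]. These results do not describe the global dynamics of the delayed system.

Here we prove that, under (H4), one cycle attracts every solution near the singular cycles, apart from those converging to the equilibrium. Without (H4), this remains true outside an exponentially short interval (Theorem 1). For the van der Pol system we prove the conjecture and show that (H4) changes at a single delay $\tau_*(J)$. The global picture holds below this delay and fails above it (Theorem 2).

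Instead of tracking slow manifolds, we estimate how the linearized semiflow contracts areas, and we deduce uniqueness from connectedness. The use of area contraction for orbital stability goes back to Hartman and Olech [10] and Muldowney [17]. Exterior powers of delay equations were developed by Mallet-Paret and Nussbaum [15] and Anikushin [1].

Section 1 contains the general theory and Section 2 the application. Appendix A treats the small cycles, and Appendix B proves the loss of stability beyond the threshold.

## 1 General Theory

### 1.1 Hypotheses and an attracting neighborhood

Let $X=C([-h,0],\mathbb R^n)$, $\mathcal X=X\times\mathbb R$ and $x^t(\theta)=x(t+\theta)$. We study
$$x'=f(x^t,y,\mu,\varepsilon),\qquad y'=\varepsilon g(x^t,y,\mu,\varepsilon),\tag{1}$$
where $f,g$ are smooth, with derivatives bounded on bounded sets. The semiflow is $\phi^t$. Setting $\mu=\varepsilon=0$ gives the *fast system*, with semiflow $\phi_0^t$. A dot denotes differentiation in the slow time $s=\varepsilon t$.

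Let $\mathcal Y$ be a compact interval with interior points $y_m<y_M$. We suppose that over $\mathcal Y$ the fast system has an S-shaped curve of equilibria
$$S=S_-\cup\{p_M\}\cup S_r\cup\{p_m\}\cup S_+,$$
where $S_-,S_r,S_+$ are graphs over $y<y_M$, $y_m<y<y_M$ and $y>y_m$. We use the hypotheses of [12], with the orientation of the slow flow made explicit.

**(H1)** The folds $p_m,p_M$ are nondegenerate. The function $g|_S$ has a simple zero at $p_m$, is negative on $S_+$ and is positive elsewhere. The value of $g$ at the continuation of $p_m$ has negative derivative in $\mu$.

**(H2)** Points of $S_r$ have one simple positive characteristic root, and the folds have a simple root $0$. All other characteristic roots on $S$ have negative real part.

**(H3)** Of the two fast orbits leaving a point of $S_r$, one converges to $S_+$ and the other to $S_-$. The orbits leaving $p_m$ and $p_M$ converge to $S_-$ and $S_+$, respectively.

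Let $K$ be the union of $S$ and these connections. A *singular cycle* descends $S_+$, passes $p_m$, climbs $S_r$ to a height $y_*$ and jumps. It has *no head* if it jumps to $S_+$. It has a *head* if it jumps to $S_-$ and returns through $p_M$. The cycle with head and $y_*=y_m$ is the *relaxation cycle*. Together with $\{p_m\}$, the singular cycles form an arc in the Hausdorff metric.

Let $\Lambda(p)$ be the largest real part of a characteristic root at $p\in S$. Let $I(y_*)$ be the integral of $\Lambda\,ds$, where $ds=dy/g$, over the headless cycle of height $y_*$. In the notation of [12], $I=R_p-R_{n,+}$.

**(H4)** $I(y_*)<0$ for $y_m<y_*<y_M$.

We assume throughout that the canard point is *supercritical*:
$$\lim_{y\downarrow y_m}I(y)/(y-y_m)^{3/2}<0.\tag{2}$$
This is the condition $A<0$ of the planar theory [11], on which [12] relies for the small cycles. Under (H4) it only excludes a zero limit.

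We say that (1) has *Liénard dynamics* on a set if the set contains exactly one equilibrium $e$ and one of the following holds.

- The point $e$ is asymptotically stable and attracts every solution starting in the set.
- The point $e$ is hyperbolic with two unstable directions. A single hyperbolic attracting periodic orbit attracts every solution starting in the set that does not converge to $e$.

**Lemma 1.** *The set $K$ is compact and has a connected open neighborhood $N$ in $X\times\operatorname{int}\mathcal Y$ with the following property. Take $(\mu_k,\varepsilon_k)\to0$, solutions starting in $N$, and times $t_k\ge1/\varepsilon_k$. Along a subsequence, the solutions shifted by $t_k$ converge locally uniformly to a complete fast orbit in $K$.*

*Proof.* Consider a fast solution starting close to $p\in S$. If it remains in a small ball around $p$, it converges to a point of $S$. Otherwise it exits near a connection issuing from $p$ and follows it into the basin of a sink. In both cases it stays close to the part of $K$ at the height of $p$. Since every orbit in $K$ converges to $S$, the same holds near any point of $K$. Hence $K$ is compact and stable, and attracts each point of a neighborhood.

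As $\phi_0^t$ is compact for $t\ge h$, the attraction is uniform on a small $r$-neighborhood $N$. So some $\phi_0^T$ maps $N$ into the $r/2$-neighborhood, and $\phi^T(N)\subset N$ for small parameters. Here $y$ cannot leave $\mathcal Y$, because near its ends the solution is close to $S_\pm$, where $g$ points inward. The Arzelà–Ascoli theorem gives a limit orbit. It meets $\overline N$ in every time interval of length $T$, so it lies in $K$. ∎

In the rest of this section, solutions start in $N$ and are considered at times $t\ge1/\varepsilon$. The symbol $o(1)$ refers to $(\mu,\varepsilon)\to0$ and is uniform over such solutions.

### 1.2 Center manifold near the canard point

We use the center manifold theorem with asymptotic phase [6; 7, Ch. IX]. Near $p_m$ there is a locally invariant surface $\mathcal M$, depending on the parameters with any prescribed finite smoothness. It contains every solution that stays near $p_m$ in the past. A solution $z$ that stays near $p_m$ on $[t_0,t_1)$, with $t_1\le\infty$, has a *shadow* $\tilde z$, a solution on $\mathcal M$ with
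$$\|z(t)-\tilde z(t)\|\le Ce^{-\gamma(t-t_0)}\operatorname{dist}(z(t_0),\mathcal M),\qquad \gamma>0.$$
Equilibria and cycles on $\mathcal M$ have the same stability in $\mathcal M$ as in $\mathcal X$.

Take $u=g$ as a coordinate on $\mathcal M$, and shift $y$ so that the unique equilibrium $e$ is the origin. Then $u'=H(u,y)(\Phi(u)-y)$ and $y'=\varepsilon u$, with $H>0$. Replace $y$ by $v$, where $v^2/2=\int_0^y\sigma H(0,\sigma)\,d\sigma$. After dividing by a positive function and rescaling $(u,v)$ by a common factor, we obtain, with a new $\Phi$,
$$u'=\Phi(u)-v,\quad v'=\varepsilon uG(u,v),\qquad \Phi(0)=0,\quad\Phi''(0)=2,\quad G(0,v)=1.\tag{3}$$
The change of time only alters durations by bounded factors.

Put $\beta=\Phi'(0)$ and $A=\frac12\Phi'''(0)-2G_u(0,0)$. By (H1), $\partial_\mu\beta>0$, so $\beta$ vanishes at one value $\mu_H=O(\varepsilon)$. At $\mu=\varepsilon=0$,
$$I=\int\frac{\Phi'^2}{uG}\,du=\tfrac43Av^{3/2}+O(v^2),$$
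so (2) says that $A<0$.

The slow velocity $w=\dot u=(\Phi(u)-v)/\varepsilon$ satisfies
$$\varepsilon\dot w=\Phi'(u)w-uG=\big(\Phi'(u)+O(\varepsilon u^2)\big)w-\psi(u),\tag{4}$$
where $\psi(u)=uG(u,\Phi(u))$ and we used $G_v=O(u)$. The function $w_0=\psi/(\Phi'-\beta)$ is smooth, with $w_0(0)=1/2$ and $w_0'(0)=-A/4$.

The next statement belongs to the planar theory of [8, 11]. Appendix A proves it in the uniform form that we need.

**Proposition 1.** *In a fixed neighborhood of the origin, and for small parameters, the origin of (3) is asymptotically stable if $\beta\le0$ and a source if $\beta>0$. Cycles exist only if $0<\beta\le C\varepsilon$, and they are hyperbolic and attracting.*

Fix a small $\eta>0$. Call $\mu$ a *canard value* if a solution of (3) crosses $|u|\le\eta$ with $1/4\le w\le1$. Let $W_\varepsilon$ be the smallest interval containing the canard values.

**Lemma 2.** *The length of $W_\varepsilon$ is at most $e^{-c/\varepsilon}$ for some $c>0$, and $\beta=(-A/4+o(1))\varepsilon$ on $W_\varepsilon$.*

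*Proof.* Such a solution satisfies $\varepsilon\,dw/du=\mathcal F:=\Phi'(u)-uG(u,\Phi(u)-\varepsilon w)/w$. In the region considered, $\mathcal F_w/u$ and $\mathcal F_\mu$ lie between positive constants. The difference $d$ of two solutions with parameters $\mu_1\ne\mu_2$ therefore satisfies $\varepsilon d_u=Pd+Q$, where $P/u$ and $Q/(\mu_1-\mu_2)$ lie between positive constants.

Multiply by $E=\exp(-\varepsilon^{-1}\int_0^uP)$ and integrate over $[-\eta,\eta]$. The boundary terms are exponentially small, while $\int E\,du$ has order $\sqrt\varepsilon$. This gives the first claim. For $d=w-w_0$, the same computation applies with $Q=\beta-\varepsilon w_0'(u)+O(\varepsilon u^2)$. Since $E$ concentrates at $u=0$, the second claim follows. ∎

Extend $(u,v)$ off $\mathcal M$ by the spectral projection. For small $\ell>0$, let $U$ be the product of the box $|u|<3\sqrt\ell$, $|v|<4\ell$ with a small ball in the stable directions. We take $5\eta^2<2\ell$.

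The set $K\cap\overline U$ lies on the center manifold of the fast system. It meets $\partial U$ only on the top $v=4\ell$ and on the side $u=3\sqrt\ell$, where $u'>0$. Thus solutions enter $U$ only near the top, and leave near the top or that side. A *visit* is a maximal time interval spent in $U$. The shadow of a visit starts at height $4\ell+o(1)$ and is $o(1)$-close to the solution.

**Lemma 3.** *The shadow of a finite visit has the following properties.*

*(a) It has no point with $u\ge0$, $w\le0$ and $v\le2\ell$.*

*(b) If it descends along $S_+$ through $v=\ell$, it then crosses $|u|\le\eta$ with $w\ge1/4$. Either $\mu$ is a canard value, or the solution jumps toward $S_-$ below the height $5\eta^2$.*

*Proof.* (a) After such a point, $w$ stays negative while $u>0$. The height stays below $3\ell$, since $u'\le-\ell/2$ above $5\ell/2$. So the shadow either converges to $e$ or reaches $u=0$ at a height $v_1\in(0,3\ell)$.

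In the second case, consider its arc since the last earlier time at height $v_1$. Close this arc by a horizontal segment, on which $v'<0$. The enclosed region is positively invariant. It lies in $\{v<3\ell,\ u<2\sqrt\ell\}$, because $u$ is maximal on the arc where $\Phi(u)=v$. In neither case could the visit end.

(b) For $u\le-\eta$, equation (4) attracts $w$ toward a value close to $1/2$, at a rate at least $\eta$ in fast time. Initially $\varepsilon w=o(1)$. Hence $w$ enters $[1/4,1]$ while $u$ changes by $o(1)$, and stays there until $u=-\eta$.

The quantity $\Phi'(u)w-uG(u,\Phi(u)-\varepsilon w)$ decreases in $u$ when $w=1/4$, and increases when $w=1$. So once $w$ leaves $[1/4,1]$, it cannot return while it remains positive.

Suppose it leaves through $1/4$ before $u=\eta$. For $u\ge\eta$ we then have $\varepsilon w\,dw/du\le-u/4$. The shadow therefore converges to $e$, or $w$ vanishes at some $u\in[0,2\eta]$. Both are excluded, as in (a). If it leaves through $1$, then $\varepsilon\,dw/du\ge u/2$ for $u\ge\eta$. Thus $u'=\varepsilon w\ge\eta^2/2$ at $u=2\eta$, and the solution is jumping toward $S_-$. ∎

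### 1.3 Contraction of areas

Let $\Sigma=U\cap\{v=\ell,\ u<-\sqrt\ell/2\}$. A solution is *returning* if it lies outside $U$ at arbitrarily large times. A *loop* is an arc of a returning solution between consecutive crossings of $\Sigma$.

**Lemma 4.** *For small parameters, each returning solution crosses $\Sigma$ infinitely often, always descending along $S_+$. As $(\mu,\varepsilon)\to0$, any sequence of loops has a subsequence converging to a singular cycle $\Gamma$: in the Hausdorff metric, in slow duration, and at almost every slow time. If $\Gamma$ has no head, it reaches $v=2\ell$. If $\mu\notin W_\varepsilon$ along the sequence, $\Gamma$ has a head and jumps at a height $v\le5\eta^2$.*

*Proof.* Lemma 1 gives two rules.

(R1) Near a compact part of $S_\pm$, a solution stays $o(1)$-close to $S$, and $\dot y=g+o(1)$. Otherwise some limit orbit would leave a sink.

(R2) Near $S_r\cup\{p_M\}$, away from $p_m$, we have $g>0$. So the solution leaves a small neighborhood of $S$ in bounded slow time, at a height at most $y_M+o(1)$. Except for a final slow time $o(1)$, it is $o(1)$-close to $S$, since no nonconstant fast orbit stays near a saddle for all time. The limit orbit at the exit is a connection, which carries the solution to $S_\pm$. If the solution arrived along $S_-$, the exit height tends to $y_M$ by (R1).

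By these rules, a solution outside $U$ later descends $S_+$ into $U$ and crosses $\Sigma$. All its visits are finite, so Lemma 3(b) applies for every fixed small value of $\eta$. The solution crosses $|u|\le\eta$ in slow time $O(\eta)$, and emerges near $S_r$ or near a connection to $S_-$.

The rules now lead it back to $\Sigma$, since Lemma 3(a) excludes a jump to $S_+$ below $v=2\ell$. Letting $\eta\to0$ along a diagonal subsequence gives the convergence. The last assertion is Lemma 3(b) for the value of $\eta$ defining $W_\varepsilon$. ∎

Identify $\mathcal X$ with $C(\mathcal Q)$, where $\mathcal Q$ consists of $n$ intervals and a point. Let $\wedge^2\mathcal X$ be the space of antisymmetric continuous functions on $\mathcal Q\times\mathcal Q$, and put $(a\wedge b)(p,q)=a(p)b(q)-a(q)b(p)$. An operator $L$ induces an operator $\wedge^2L$, which depends continuously on $L$ in norm. For compact $L$, its nonzero spectrum consists of the products of pairs of eigenvalues of $L$, counted with multiplicity [15]. Evaluating at a maximum point of $|a|$ gives
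$$\|a\|\operatorname{dist}(b,\mathbb Ra)\le\|a\wedge b\|.\tag{5}$$

**Lemma 5.** *Suppose that arcs of loops, of durations $t_k$, converge as in Lemma 4 to an arc $\Gamma'$ of a singular cycle. Then*
$$\limsup\varepsilon_k\log\|\wedge^2D\phi^{t_k}\|\le\int_{\Gamma'}\Lambda\,ds.$$

*Proof.* At $p\in S$, the exponents of $D\phi_0^t(p)$ are the characteristic roots and an additional $0$. By (H2), the two largest real parts add up to $\Lambda(p)$. Thus $\Lambda_T(p):=T^{-1}\log\|\wedge^2D\phi_0^T(p)\|$ decreases to $\Lambda(p)$ along $T=2^j$.

Cut the arcs into blocks of length $T$. The norms on these blocks are bounded, and all but $o(1/\varepsilon_k)$ blocks are $o(1)$-close to $S$. The limit superior is therefore at most $\int_{\Gamma'}\Lambda_T\,ds$. Now let $T\to\infty$. ∎

The next lemma is a semiflow version of a classical argument [10].

**Lemma 6.** *Fix the parameters. Let $\Omega$ be a nonempty compact invariant set without equilibria, on which $\|\wedge^2D\phi^t\|\le Ce^{-ct}$. Then $\Omega$ meets the basin of a hyperbolic attracting periodic orbit.*

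*Proof.* The velocity $V(z)=\partial_t\phi^t(z)|_{t=0}$ is continuous and nonzero on $\Omega$. Through each $z\in\Omega$ choose a hyperplane $H_z$, uniformly transverse to $V(z)$. Since $D\phi^TV(z)=V(\phi^Tz)$, inequality (5) shows that the transition map $H_z\to H_{\phi^Tz}$ has derivative $O(e^{-cT})$ at $z$.

Fix $T>h$ large. By compactness, these maps contract by a factor $1/2$ on balls of a uniform radius. This remains true if the target is replaced by $H_{z'}$, with $z'$ close to $\phi^Tz$. Take $z$ recurrent for $\phi^T$, and $j$ with $\phi^{jT}z$ very close to $z$. Composing $j$ transitions, the last with target $H_z$, gives a contraction of a ball in $H_z$ into itself. Its fixed point lies on a hyperbolic attracting cycle that attracts $z$. ∎

### 1.4 Canard explosion

We first follow the cycles born at $\mu_H$.

**Lemma 7.** *Let $\mu_1>\mu_H$ and $\varepsilon$ be small. Suppose that, for $\mu_H<\mu\le\mu_1$, all periodic orbits in $N$ are hyperbolic and attracting. Then the small cycles born at $\mu_H$ extend to a continuous family on $(\mu_H,\mu_1]$. Each member lies in $U$ or consists of one loop.*

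*Proof.* At $\mu_H$, the origin of (3) has arbitrarily small trapping discs. For $\mu$ slightly larger they contain a cycle, by the Poincaré–Bendixson theorem. Continue this cycle by the implicit function theorem.

A cycle in $\overline U$ lies on $\mathcal M$, so it crosses $\Sigma$ at most once. For cycles not contained in $U$, Lemma 4 shows that the number of crossings is locally constant. Hence this number is always one, and the period is at most $C/\varepsilon$.

Such cycles can accumulate only on a periodic orbit. The same is true of the cycles in $U$ when $\mu>\mu_H$, by the Poincaré–Bendixson theorem, since $e$ is a source. The limit orbit is hyperbolic by assumption, so the family continues through it. ∎

**Theorem 1.** *Assume (H1)–(H3) and (2). For every small $\delta>0$ there are $\mu_0,\varepsilon_0,c>0$ and intervals $W_\varepsilon$ such that the following holds for $|\mu|\le\mu_0$ and $0<\varepsilon<\varepsilon_0$. The interval $W_\varepsilon$ has length at most $e^{-c/\varepsilon}$ and lies above $\mu_H$, at distance $O(\varepsilon)$.*

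*(i) For $\mu\notin W_\varepsilon$, system (1) has Liénard dynamics on $N$, with a cycle exactly when $\mu>\mu_H$. Below $W_\varepsilon$ the cycle is within $\delta$ of $p_m$. Above $W_\varepsilon$ it is within $\delta$ of the relaxation cycle.*

*(ii) If (H4) also holds, the system has Liénard dynamics on $N$ for every $\mu$. For $\mu>\mu_H$ the cycle depends smoothly on $(\mu,\varepsilon)$ and stays within $\delta$ of $p_m$ or of a singular cycle. It passes within $\delta$ of every singular cycle as $\mu$ increases.*

*(iii) Suppose that all solutions eventually remain in one bounded subset of $X\times\operatorname{int}\mathcal Y$, independent of the small parameters. Suppose also that every bounded complete fast orbit over $\mathcal Y$ lies in $K$. Then $N$ can be replaced by $\mathcal X$.*

*Proof.* Choose $\ell$ so that $U$ has diameter much smaller than $\delta$. Then choose $\eta$ so that the cycles with head jumping at $v\le5\eta^2$ are within $\delta/2$ of the relaxation cycle and have $\int\Lambda\,ds<0$. Take $W_\varepsilon$ from Lemma 2. Assume that $\mu\notin W_\varepsilon$ or that (H4) holds.

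*Step 1: convergence.* Under (H4) we also have $I(y_M)<0$, because $\Lambda(p_M)=0$ gives $I'(y_M)<0$. Adding a head adds only arcs on which $\Lambda<0$. So in either case the possible limits in Lemma 4 form a compact family on which $\int\Lambda\,ds<0$.

By Lemma 5, for small parameters every loop contracts areas by a factor at most $1/2$. Each loop lasts at most $C/\varepsilon$. The $\omega$-limit set of a returning solution thus contains no equilibrium and satisfies the hypothesis of Lemma 6. The solution therefore converges to a hyperbolic attracting cycle.

A solution that is not returning has a shadow for all large times. By Proposition 1 and the Poincaré–Bendixson theorem, it converges to $e$ or to a hyperbolic attracting cycle.

*Step 2: uniqueness.* If $\mu\le\mu_H$, the basins of $e$ and of the cycles are disjoint open sets covering the connected set $N$. Hence $e$ attracts all of $N$.

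Let $\mu>\mu_H$. Then $e$ is a source on $\mathcal M$, and it has no homoclinic orbit. Indeed, such an orbit would either lie in $U$, hence on $\mathcal M$, or have a last visit whose shadow converges to $e$ from the height $4\ell+o(1)$. Both are impossible for a source. The punctured local unstable disc of $e$ is therefore covered by basins of cycles. Being connected, it lies in a single basin $B_1$.

Let $B_2$ be the basin of any cycle in $N$. Since $e\notin B_2$ and $N$ is connected, $B_2$ has a boundary point in $N$. This point lies in no basin, so its orbit converges to $e$. Consequently $B_2$ contains points arbitrarily close to $e$. Their orbits leave a small ball around $e$ arbitrarily close to the punctured unstable disc. Thus $B_2$ meets $B_1$, and $B_2=B_1$.

*Step 3: shape.* The unique cycle is hyperbolic, so it depends smoothly on the parameters. For $\mu\notin W_\varepsilon$, Lemma 4 shows that it lies in $U$ or within $\delta$ of the relaxation cycle. By continuity, the alternative cannot change on an interval disjoint from $W_\varepsilon$. The first case occurs just above $\mu_H$. The second occurs at $\mu_0$, by Proposition 1. This proves (i), and shows that $W_\varepsilon$ is nonempty.

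Under (H4), Lemmas 4 and 7 show that the cycle stays close to the arc of singular cycles. It moves continuously from one end of the arc to the other, which proves (ii).

Under the assumptions of (iii), all limits of late time shifts lie in $K$. Hence, for small parameters, every solution enters $N$. ∎

## 2 Application to the delayed van der Pol system

Let $F(x)=x^3/3-x$ and $J,\tau>0$, and consider
$$x'=y-F(x)+J\big(x(t)-x(t-\tau)\big),\qquad y'=\varepsilon(a-x).\tag{6}$$
We put $\mu=1-a$ and $\kappa=J\tau$, and assume $\kappa<1$. The system is invariant under $(x,y,a)\mapsto(-x,-y,-a)$.

**Theorem 2.** *For every $J>0$ there is $\tau_*(J)\in(0,1/J)$ such that the following holds for each $\tau\in(0,1/J)$ and all sufficiently small $\varepsilon>0$.*

*(i) System (6) has Liénard dynamics on the whole phase space for every $a\in\mathbb R$, except possibly when $|a|$ lies in an interval of length at most $e^{-c/\varepsilon}$ near $1$. Outside these exceptions, the cycle exists exactly when $|a|<1-\mu_H$.*

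*(ii) If $\tau<\tau_*(J)$, there are no exceptions, and the cycle undergoes the explosion of Theorem 1(ii).*

*(iii) If $\tau>\tau_*(J)$, then for some $a$ in the exceptional interval there is a periodic orbit with a nontrivial Floquet multiplier of modulus at least $1$.*

### 2.1 Equilibria and stability of the fast equation

The curve $S$ is $y=F(x)$, with $p_m=(1,-2/3)$ and $p_M=(-1,2/3)$. Denote its branches by $x_-<x_0<x_+$. The characteristic equation is $\lambda=1-x^2+J-Je^{-\lambda\tau}$. Put
$$b=-\log\kappa,\qquad m=b-1+\kappa>0,\qquad q=\tau(x^2-1),\qquad\zeta=\lambda\tau+b.$$
The equation becomes $\zeta+e^{-\zeta}-1=r$, with $r=m-q$. It is classical that its two roots with $|\operatorname{Im}\zeta|<\pi$ lie strictly to the right of all the others [7, Ch. XI]. If $Z(r)$ is the largest real part of a root, then
$$\tau\Lambda=Z(m-q)-b.$$

For $r>0$ these two roots are real and of opposite signs. There $Z$ is increasing and concave, with $Z(0)=0$, $Z(m)=b$ and $Z'=1/(1-e^{-Z})$.

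A nonreal root $\zeta=\alpha+i\omega$ satisfies $e^{-\alpha}=\omega/\sin\omega$, so $\alpha<0$. For $r<0$ the leading pair is nonreal, and $r=\alpha-\rho$ with $\rho=1-\omega\cot\omega$. As $\omega$ increases on $(0,\pi)$, $r$ decreases from $0$ to $-\infty$, and
$$Z'=\operatorname{Re}\frac1{\zeta-r}=\frac{\rho}{\rho^2+\omega^2}=\frac1{1+\omega\rho'/\rho}.$$
The function $\rho$ is a power series in $\omega^2$ with positive coefficients and no constant term. So $\omega\rho'/\rho$ increases from $2$, and
$$Z\text{ is convex and }0<Z'\le\tfrac13\quad\text{for }r<0.\tag{7}$$

These facts give (H2). The folds are nondegenerate since $F''(\pm1)\ne0$, and the rest of (H1) is immediate from $g=1-\mu-x$.

### 2.2 Local canard explosion

Along $S$ we have $|ds|=(1+x)|dx|$ for $x\ge-1$, so
$$I(y)=\int_{x_0(y)}^{x_+(y)}\Lambda\,(1+x)\,dx.$$
Define $\theta(q)=-\tau\Lambda-q/(1-\kappa)$. Concavity of $Z$ at $r=m$ gives $\theta\ge0$ for $q\le m$. Changing variables to $y$ in the part that is linear in $q$, we find
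$$I(y)=-\frac1{1-\kappa}\int_{y_m}^y(x_+-x_0)\,dy'-\frac1\tau\int_{x_0(y)}^{x_+(y)}\theta\,(1+x)\,dx.\tag{8}$$
Near the fold the last integral is nonnegative, and $x_+-x_0\sim2\sqrt{y-y_m}$. This proves (2) for all $\kappa<1$, in agreement with the Lyapunov coefficient computed in [13].

### 2.3 Existence of connections

The following proposition settles the conjecture of [12]. Its proof uses a functional of the type introduced by Levin and Nohel [14].

**Proposition 2.** *If $J\tau<1$, then (H3) holds, and every bounded complete orbit of the fast equation is an equilibrium or one of these connections.*

*Proof.* Let $V$ be a primitive of $F(x)-y$. The fast equation reads $x'=-V'(x)+J\int_{t-\tau}^tx'$. Define
$$E(t)=V(x(t))+\frac J2\int_{t-\tau}^t(\tau+\sigma-t)\,x'(\sigma)^2\,d\sigma.$$
Direct differentiation gives
$$E'=-(1-J\tau)\,x'(t)^2-\frac J2\int_{t-\tau}^t\big(x'(t)-x'(\sigma)\big)^2d\sigma.$$
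Since $V$ is coercive, forward orbits are bounded. Along a bounded complete orbit, $x'$ is square integrable and uniformly continuous. So the orbit converges to equilibria in both time directions.

Let a nonconstant orbit issue from the equilibrium $x_*$. Then $V(x(t))\le E(t)<V(x_*)$ for all $t$. Hence $x(t)$ never equals $x_*$, and converges to another equilibrium on the same side. The two orbits leaving $x_0$ start on opposite sides, so they converge to $x_+$ and $x_-$. The orbit leaving a fold converges to the only other equilibrium at that height. ∎

**Lemma 8.** *For bounded $a$ and $0<\varepsilon\le1$, all solutions of (6) eventually remain in one bounded set, independent of $a$ and $\varepsilon$. If $a^2>4+8J$, the equilibrium is globally asymptotically stable for every $\varepsilon>0$.*

*Proof.* With $B=|a|+1$, put
$$E=\frac{y^2}2+\varepsilon\Big[\frac{x^2}2-Bx\tanh y+\int_{t-\tau}^t(1+\tau+\sigma-t)\,x(\sigma)^2d\sigma\Big].$$
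The terms $\varepsilon xy$ cancel in $E'$, and Young's inequality gives
$$E'\le\varepsilon\Big(C-\tfrac14x^4-|y|-\int_{t-\tau}^tx^2\Big).$$
Thus solutions are bounded, and eventually $E$ and $|y|$ are below uniform constants. The first equation of (6) then gives $L^3/3\le(1+2J)L+C$ for $L=\limsup|x|$.

For the second claim, let $\tilde x=x-a$ and $\tilde y=y-F(a)$. We have $\tilde x\,(F(x)-F(a))\ge(a^2/4-1)\tilde x^2$. So the derivative of $\tilde y^2+\varepsilon\tilde x^2+\varepsilon J\int_{t-\tau}^t\tilde x^2$ is at most $-2\varepsilon(a^2/4-1-2J)\tilde x^2$. LaSalle's principle concludes the proof. ∎

### 2.4 Stability hypothesis

**Proposition 3.** *There is $\tau_*(J)\in(0,1/J)$ such that (H4) holds for $\tau<\tau_*$, while $I$ takes positive values for $\tau_*<\tau<1/J$. Whenever $I(y)\ge0$, the leading roots at $x_+(y)$ are nonreal.*

*Proof.* Fix $J$ and $y\in(y_m,y_M]$, and suppose $I(y)\ge0$. We show that $\partial_\tau I(y)>0$. Put $Q=\tau(x_+^2-1)$ and $\nu=1-(1+b)e^{-b}>0$. On $S_+$,
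$$(1+x)\,dx=\frac{1+x}{2x}\,\frac{dq}\tau.$$
The weight $(1+x)/(2x)$ is decreasing and lies in $[3/4,1]$, since $1\le x\le2$.

For $q\ge m$ we have $Z(m-q)\le0$, which gives $\theta\ge(m+\nu-q)/(1-\kappa)$. If $Q\le m+2\nu$, the decreasing weight makes the last integral in (8) nonnegative, and then $I(y)<0$. Hence
$$Q>m+2\nu.\tag{9}$$
In particular, the leading roots at $x_+$ are nonreal.

Differentiating $\tau\Lambda=Z(r)-b$ at fixed $J$ and $x$ gives
$$\tau^2\partial_\tau\Lambda=1+b-Z+(r-b)Z'.$$
For $r>0$ this equals $(Z-b)e^{-Z}Z'$. It is positive on $S_r$. It is negative for $0<r<m$, and its integral over that interval is $\int_0^b(\zeta-b)e^{-\zeta}d\zeta=-m$.

For $r<0$, (7) gives $rZ'-Z\ge0$, so the expression is at least $1+2b/3$. The singularity at $r=0$ is integrable, and we may differentiate $I$ under the integral sign. By (9),
$$\tau^3\partial_\tau I\ge-m+\tfrac34\big(1+\tfrac23b\big)(Q-m)>(1+b)\nu-m=2-(2+2b+b^2)e^{-b}>0.$$

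Consequently, once $I(y)$ is nonnegative, it is positive for all larger $\tau<1/J$. Define
$$\tau_*(J)=\inf\{\tau:\ I(y)\ge0\text{ for some }y\in(y_m,y_M]\}.$$
Since $Q\le3\tau$ and $m\to\infty$ as $\tau\to0$, inequality (9) gives $\tau_*>0$.

At $\kappa=1$ we have $b=m=0$. Moreover $Z(r)\sim\sqrt{2r}$ as $r\downarrow0$, while $|Z(r)|\le|r|/3$ for $r<0$. So at $\kappa=1$ the integral $I(y)$ is positive for $y$ near $y_m$. By continuity, $\tau_*<1/J$. ∎

*Proof of Theorem 2.* By symmetry, Lemma 8 and compactness, it suffices to treat a neighborhood of each $a_0\in[0,\sqrt{4+8J}]$. Take $\mathcal Y$ large. For $a_0=1$, parts (i) and (ii) follow from Theorem 1, Propositions 2 and 3, and Lemma 8.

Let $a_0\ne1$, and let $e_0$ be the point of $S$ with $x=a_0$. Lemma 1 holds unchanged. The center manifold at $e_0$ is a curve, on which the slow flow has a single simple zero $e$. So every solution that stays near $e_0$ converges to $e$.

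If $a_0>1$, then $e$ is a sink. The arguments for (R1) and (R2) bring every solution near $e_0$ and keep it there.

If $a_0<1$, then $e$ has two unstable directions, and both folds are jump points. A solution that does not stay near $e_0$ reaches $S_\pm$. From then on it follows the relaxation cycle, on which $\int\Lambda\,ds<0$, and never comes back near $e$. Steps 1 and 2 of the proof of Theorem 1 apply.

Part (iii) is proved in Appendix B. ∎

## 3 Discussion

The inequality (H4) controls more than the stability of the canard cycles. It forces every solution to behave as in a planar Liénard system with one limit cycle. For the delayed van der Pol system this picture ends at $\tau_*(J)$, strictly before the Bogdanov–Takens value $J\tau=1$. The computations of [12] place the threshold near $0.354$ when $J=2$.

In general, (H4) is not necessary. Adding a decoupled, weakly damped linear equation to the planar van der Pol system violates (H4) without changing the attractors. The sharpness in Theorem 2 comes from the fact that the jump in (6) always excites the leading oscillatory modes.

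We have not decided the borderline case $\tau=\tau_*(J)$. For larger $\tau$, we show that Liénard dynamics fails inside the exceptional interval, but we do not classify the dynamics there. Our bounds on $\varepsilon$ come from compactness and are not explicit.

## Appendix A. Small cycles

We prove Proposition 1. Here $o(1)$ also refers to shrinking the neighborhood. The linearization of (3) at the origin has trace $\beta$ and determinant $\varepsilon$. The divergence is
$$2uG+\beta+(A+o(1))u^2.\tag{10}$$
Since $2uG=2v'/\varepsilon$, the flow contracts the area form $e^{-2v/\varepsilon}du\,dv$ when $\beta\le0$. This excludes cycles, and makes the origin a stable focus when $\beta=0$.

*Bound on $\beta$.* Put $\xi=w/w_0$ and $\chi(\xi)=-\xi-\log(1-\xi)$. By (4),
$$\varepsilon\dot\xi=\tilde\beta\xi+(\Phi'-\beta)(\xi-1)-\varepsilon w_0'\xi^2,\qquad\tilde\beta=\beta+O(\varepsilon u^2).$$
If $\beta>C\varepsilon$ with $C$ large, then $\tilde\beta>\varepsilon w_0'>0$. The line $\xi=1$ is crossed only upward, so any cycle lies in $\xi<1$. There the function $E=\varepsilon w_0\chi(\xi)+\Phi(u)-\beta u$ satisfies
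$$\dot E=w_0\Big[(\tilde\beta-\varepsilon w_0')\frac{\xi^2}{1-\xi}-\varepsilon w_0'\,\xi\log(1-\xi)\Big].$$
This is positive for $\xi\ne0$, so there is no cycle.

*Stability.* Write $\langle\cdot\rangle$ for the time average over a cycle. By (10), the Floquet exponent is $\beta+(A+o(1))\langle u^2\rangle$. Suppose that it is nonnegative for a sequence of cycles shrinking to the origin, with $(\mu,\varepsilon)\to0$. Then $\langle u^2\rangle\le C\varepsilon$. Averaging the derivative of $uw$ gives $\varepsilon\langle w^2\rangle=\langle u^2G\rangle$, so $\langle w^2\rangle\le C$. Also $\langle w\rangle=0$.

Set $\hat u=u/\sqrt\varepsilon$. The three relations just obtained show that each cycle contains a point with $w\le1/4$ in a fixed compact subset of the $(\hat u,w)$-plane. In the time $s/\sqrt\varepsilon$, the system converges locally in $C^1$ to
$$\hat u'=w,\qquad w'=\hat u(2w-1).$$
The half-plane $w<1/2$ is filled by the closed level curves of the first integral $\hat u^2+\chi(2w)/2$. A planar cycle crosses a transversal only once. Hence a subsequence converges to one of these ovals or to the origin. In the second case, the cycles divided by their amplitudes converge to a circle.

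Write (4) as
$$\varepsilon\dot w=\big(\beta+(A+o(1))u^2\big)w-\psi(u)(1-2w).$$
Multiply by $w/(1-2w)$ and average. With $M=w^2/(1-2w)$, this gives $\beta\langle M\rangle=(|A|+o(1))\langle u^2M\rangle$. Our assumption on the exponent therefore implies
$$\frac{\langle\hat u^2M\rangle}{\langle\hat u^2\rangle\langle M\rangle}\ge1-o(1).$$

In the circle case the ratio tends to $1/2$. On an oval, let $w_+$ and $-w_-$ be the two values of $w$ over $\hat u$. The conditional time average of $M$ given $\hat u$ is
$$\frac{w_+w_-}{w_++w_-}\Big(\frac{w_+}{1-2w_+}+\frac{w_-}{1+2w_-}\Big).$$
It increases with both $w_+$ and $w_-$, which strictly decrease with $\hat u^2$. Chebyshev's integral inequality shows that the ratio is less than $1$. Both cases give a contradiction. ∎

## Appendix B. Loss of stability beyond the threshold

We prove Theorem 2(iii). Let $\tau_*<\tau<1/J$, and choose a compact interval $Y\subset(y_m,y_M)$, of positive length, on which $I>0$. By Proposition 3, $x_+(y)>x_c:=\sqrt{1+m/\tau}$ on $Y$. Take $U$ below $Y$.

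Suppose that, along a sequence $\varepsilon\to0$, all periodic orbits with $\mu_H<\mu\le\sqrt\varepsilon$ are hyperbolic and attracting. Lemma 7 and Theorem 1(i) give a continuous family from a small cycle to a relaxation oscillation. Restrict it to a parameter interval on which $y_*=\max y$ stays in $Y$ and runs from one end of $Y$ to the other. By Lemma 4, these cycles are $o(1)$-close to the headless singular cycles of height $y_*$.

We will find one whose monodromy operator $L$ gives $\wedge^2L$ a spectral radius greater than $1$. This contradicts its stability. By Theorem 1(i), the resulting orbit that is not hyperbolic and attracting must have $\mu\in W_\varepsilon$.

*Step 1: the jump excites the leading modes.* This step uses slow oscillation, in the spirit of [16]. Let $x(t)$ be the connection from $x_0(y)$ to $x_+(y)$, with $y\in Y$. Let $\lambda=\alpha+i\omega$ be the leading root at $x_+$, where $0<\omega\tau<\pi$. The function $\varphi=x'$ satisfies
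$$\varphi'=c(t)\varphi-J\varphi(t-\tau),\qquad c=1-x^2+J,$$
and $c(t)\to c_\infty$ exponentially.

Dividing $\varphi$ by $\exp\int c$ gives an equation $\tilde\varphi'=-k(t)\tilde\varphi(t-\tau)$, with $k>0$ and $\tau k(t)\to e^{-1-(m-q)}>1/e$. By Myshkis's criterion [9], $\liminf\tau k>1/e$ implies that every solution has arbitrarily large zeros. Since $\varphi>0$ near $-\infty$, induction shows that its zeros $t_j$ are more than $\tau$ apart.

The leading spectral coordinate
$$\Pi(t)=\varphi(t)-J\int_{-\tau}^0e^{-\lambda(\sigma+\tau)}\varphi(t+\sigma)\,d\sigma$$
satisfies $\Pi'=\lambda\Pi+(c-c_\infty)\varphi$. Put $n_j=\int_{t_j-\tau}^{t_j}|\varphi|>0$. On this interval $\varphi$ has one sign, and the kernel lies in a sector of opening $\omega\tau<\pi$. Hence $|\Pi(t_j)|\ge c_1n_j$ for some $c_1>0$.

Variation of constants and Gronwall's inequality give $|\varphi(t)|\le Cn_je^{\alpha(t-t_j)}$ for $t\ge t_j$. So $e^{-\lambda t}\Pi(t)$ has a limit. If the limit were zero, we would have $|\Pi(t_j)|\le Cn_j\int_{t_j}^\infty|c-c_\infty|$, which is impossible for large $j$. Therefore
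$$\varphi(t)=\operatorname{Re}(c_0e^{\lambda t})+o(e^{\alpha t}),\qquad c_0\ne0.\tag{11}$$

*Step 2: cones.* Denote the two leading characteristic roots by $\lambda_1,\lambda_2$, and fix $x_1\in(1,x_c)$ close to $x_c$. Consider $\wedge^2D\phi_0^t(p)$ for $p\in S$.

- For $-1\le x\le x_1$, the exponent $\lambda_1$ strictly dominates all others. Let $P_1(p)$ be its spectral projection, of rank one.
- For $x_1\le x\le2$, the pair $\lambda_1,\lambda_2$ strictly dominates all others. Let $P_2(p)$ be its spectral projection, of rank two.

On either arc, define the cone $\mathcal C_i=\{\xi:\|(1-P_i)\xi\|\le\|P_i\xi\|\}$. Take steps of length between $T$ and $2T$. For large $T$, the frozen evolution on $\ker P_i$ is arbitrarily small relative to its least expansion on the range of $P_i$. Along a solution near $S$, the true evolution over a step is close in norm to the frozen one. This has three consequences for $\xi\in\mathcal C_i$.

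(C1) After each step, $\xi$ is in the interior of the cone, and $P_i\xi$ never vanishes. Over a slow arc, its norm grows by at least $\exp\big((\int\operatorname{Re}\lambda_i\,ds+o(1))/\varepsilon\big)$. If the solution stays $o(1)$-close to $S$ for a time tending to infinity, its direction becomes $o(1)$-close to the range of $P_i$.

(C2) For $i=1$, each step contracts the distance between directions in the cone by a factor $1/2$. Indeed, the normalized step is close in norm to the rank-one operator $P_1$.

(C3) For $i=2$, the angle of $P_2\xi$ in a continuous frame changes over a slow arc by $\big(\pm\int|\operatorname{Im}\lambda_1|\,ds+o(1)\big)/\varepsilon$, with a fixed sign. Indeed, the frozen planar flow turns by $|\operatorname{Im}\lambda_1|\,t$, with an error of at most $\pi$.

The errors in (C1) and (C3) are $o(1)$ because $T$ can be taken arbitrarily large outside a slow time $o(1)$.

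*Step 3: rotation.* Base each cycle at its crossing of $y=F(x_1)$ on $S_+$. Start there with a fixed unit vector $\xi_*$ in the range of $P_1$, and let $\xi(t)$ be its evolution. Let $t_\mu$ be the time at which $x-x_0(y)$ first reaches a fixed small positive value in the jump. This crossing is transverse, so $t_\mu$ is continuous in $\mu$. Normalize time on the connections in the same way.

Along the connection, $\xi^0(t)=(\partial_yx^t,1)\wedge(\varphi^t,0)$ solves the limiting variational equation. Its direction approaches the range of $P_1$ as $t\to-\infty$. By (11), and since $\partial_yx\to dx_+/dy$, it approaches the range of $P_2$ as $t\to+\infty$. By compactness of $Y$ and (C1), there is a large $T_0$ such that $\xi^0(T_0)$ is interior to $\mathcal C_2$ for every $y\in Y$.

The vector $\xi$ stays in $\mathcal C_1$ until $t_\mu-T_1$, for a fixed large $T_1$. Applying (C2) over arbitrarily many steps before that time shows that its direction there converges to that of $\xi^0(-T_1)$. Hence the direction of $\xi(t_\mu+T_0)$ is $o(1)$-close to that of $\xi^0(T_0)$. Its angle thus has a continuous lift along the family, bounded independently of $\varepsilon$.

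By (C3), the angle at the end of the period is
$$\pm\frac1\varepsilon\Big(\int_{x_c}^{x_+(y_*)}|\operatorname{Im}\lambda_1|\,(1+x)\,dx+o(1)\Big).$$
The integral strictly increases with $y_*$. So the final angle, which is continuous in $\mu$, varies by more than $\pi$. For some cycle, the final vector $P_2\xi$ is therefore parallel to $\xi_*$. By (C1), the direction of $\wedge^2L\,\xi_*$ is then $o(1)$-close to that of $\xi_*$.

*Step 4: growth.* Take this cycle, and let $\xi'$ be any unit vector in $\mathcal C_1$ at the base point. Apply (C2) along $S_r$. At time $t_\mu-T_1$, the directions of $\xi'$ and $\xi$ differ by at most $e^{-c_2/\varepsilon}$, where $c_2>0$ does not depend on $x_1$. Put
$$d=\int_{x_1}^{x_c}(\lambda_1-\lambda_2)(1+x)\,dx,$$
and choose $x_1$ so close to $x_c$ that $2d<\min(c_2,\min_YI)$.

Over the rest of the period, Lemma 5 bounds the growth of every vector from above, and (C1) bounds that of $\xi$ from below. These bounds differ by a factor $e^{(d+o(1))/\varepsilon}$. So the two directions are still $o(1)$-close at the end of the period. It follows that $\wedge^2L$ maps $\mathcal C_1$ into itself, and
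$$\|\wedge^2L\,\xi'\|\ge\exp\big((I(y_*)-d+o(1))/\varepsilon\big)\ge2.$$
The spectral radius of $\wedge^2L$ is thus at least $2$, which is the required contradiction. ∎
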